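\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fy}{\mathfrak{y}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The tropical formula for the motivic nearby fiber]{A short proof of the tropical formula for the motivic nearby fiber}
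\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tropical geometry, motivic nearby fiber, sch\"on varieties, Gr\"obner bases}

\begin{abstract}
The motivic nearby fiber records the limit of a degenerating family of complex varieties as a class in the Grothendieck ring. Katz and Stapledon proved that, for a sch\"on subvariety of a torus, it is the alternating sum of the initial degenerations over the bounded cells of the tropical variety. We give a short proof of their theorem. A finite Gr\"obner basis determines a toric model, Krull's intersection theorem shows that this model has normal crossings, and two cancellations give the formula. The argument needs no theory of tropical compactifications, no semi-stable reduction, no induction on dimension and no Hrushovski--Kazhdan integration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\O=\C\{t\}$ for the ring of convergent power series and $\K$ for its fraction field. One pictures a variety $X$ over $\K$ as a family of complex varieties indexed by small $t\neq 0$. The \define{motivic nearby fiber} $\psi_X$ of Denef and Loeser \cite{DL} stands in for the missing fiber at $t=0$. It lies in the \define{Grothendieck ring} $K_0(\Var_\C)$, where we put $\L=[\A^1]$, and it determines the limit Hodge--Deligne polynomial of the family. The purpose of this note is to give a short proof of the main theorem of \cite{KS}, which computes $\psi_X$ tropically.

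Two properties define $\psi$. The first is additivity: $[X]\mapsto\psi_X$ is a homomorphism $K_0(\Var_\K)\to K_0(\Var_\C)$. For the second, let $\Y$ be a regular scheme, proper and flat over $\O$, whose central fiber $\sum_i N_iD_i$ has simple normal crossings. For a non-empty set $\Lambda$ of indices, let $D_\Lambda^\circ$ be the locus of points that lie on $D_i$ exactly when $i\in\Lambda$, and let $m=\gcd(N_i\mid i\in\Lambda)$. Near a point of $D^\circ_\Lambda$ we can write $t=e\prod_{i\in\Lambda}y_i^{N_i}$, with $e$ a unit and $y_i$ an equation for $D_i$. The equations $s^me=1$ glue to an \'etale cover $\widetilde D_\Lambda^\circ\to D_\Lambda^\circ$, and
\begin{equation}\label{e:def}
\psi_{\Y_\K}=\sum_{\Lambda\neq\emptyset}(1-\L)^{|\Lambda|-1}[\widetilde D_\Lambda^\circ].
\end{equation}
This is the formula of \cite{DL}. That it gives a well-defined homomorphism without inverting $\L$ is \cite[Theorem~3.1.1]{NS}, after extending scalars to $\C((t))$ and forgetting the monodromy action. By the same theorem, $\psi$ is unchanged when $t$ is replaced by a root of $t$. It is therefore the invariant that \cite{KS} describes by means of semi-stable models.

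Now let $X^\circ\subseteq(\K^*)^n$ be a closed subvariety with ideal $I\subseteq\K[x_1^{\pm1},\dots,x_n^{\pm1}]$. Given $w\in\R^n$, assign to $x^ut^k$ the weight $\langle u,w\rangle+k$. The initial form $\init_wf$ of a Laurent polynomial $f\ne0$ is obtained by expanding its coefficients in $t$, keeping the terms of least weight, and setting $t=1$. The initial forms of the elements of $I$ generate an ideal $\init_wI$, which defines the \define{initial degeneration} $\init_wX^\circ\subseteq(\C^*)^n$.

\begin{definition}
The variety $X^\circ$ is \define{sch\"on} if the scheme $\init_wX^\circ$ is smooth, possibly empty, for all $w\in\R^n$. Its \define{tropical variety} $\Trop(X^\circ)$ consists of those $w$ for which $\init_wX^\circ$ is non-empty.
\end{definition}

If $\gamma$ is a cell of a rational polyhedral structure on $\Trop(X^\circ)$, then $\init_\gamma X^\circ$ denotes the common value of $\init_wX^\circ$ on the relative interior of $\gamma$. For a sch\"on variety there is always such a common value. This is deduced in \cite{KS} from \cite[Theorem~1.5]{LQ}, and we prove it directly in Proposition~\ref{p:constant}.

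\begin{theorem}[{Katz--Stapledon \cite[Theorem~1.2]{KS}}]\label{t:main}
For every sch\"on closed subvariety $X^\circ$ of $(\K^*)^n$ and every rational polyhedral structure $\Sigma$ on $\Trop(X^\circ)$, the identity
\[
\psi_{X^\circ}=\sum_{\substack{\gamma\in\Sigma\\ \gamma\ \mathrm{bounded}}}(-1)^{\dim\gamma}[\init_\gamma X^\circ]
\]
holds in $K_0(\Var_\C)$.
\end{theorem}

\begin{example}
The curve $t(1+x^3+y^3)+xy=0$ in $(\K^*)^2$ is sch\"on. The bounded part of its tropical variety is the boundary of the triangle with vertices $(1,0)$, $(0,1)$ and $(-1,-1)$. The initial degeneration has class $\L-4$ at each vertex and $\L-1$ along each of the three edges. The motivic nearby fiber is therefore $3(\L-4)-3(\L-1)=-9$, which agrees with the Euler characteristic of a genus one curve with nine punctures.
\end{example}

The original proof rests on the theory of tropical compactifications, due to Tevelev \cite{Tev}, Luxton and Qu \cite{LQ}, and Helm and Katz \cite{HK}. With that theory, Katz and Stapledon show that the right-hand side is independent of $\Sigma$. They then pass to a semi-stable model by a ramified base change, apply their earlier formula for smooth compactifications \cite[Theorem~5.1]{KSold}, and remove the boundary by induction on dimension. Stapledon \cite{Sta} extended the theorem to include the monodromy action, working in the same setting and allowing multiplicities as in \eqref{e:def}.

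Nicaise, Payne and Schroeter \cite[Section~3]{NPS} found a second proof, surveyed in \cite{Nic}, which also gives a finer statement about semialgebraic sets. It uses the integration theory of Hrushovski and Kazhdan \cite{HrK}, together with the flatness and smoothness of the multiplication map of a tropical compactification. One can also apply the formulas for log smooth or toroidal models in \cite{NS,NO}, once the compactification is known to be such a model.

We follow Katz and Stapledon in evaluating $\psi$ on a toric model and then comparing subdivisions. The saving comes from choosing the fan to suit a finite set of equations. Those equations then cut out the model, by a short argument in a local ring (Lemma~\ref{l:local}), and this replaces the theory of tropical compactifications. The covers in \eqref{e:def} turn out to be the initial degenerations, up to torus factors, so no base change is needed. The boundary is removed by a single inclusion--exclusion. Beyond the definition of $\psi$ and basic algebraic and toric geometry, the computation uses two textbook facts: an ideal has a finite universal Gr\"obner basis, and a fan has a unimodular refinement.

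The individual steps have precedents. The transversality in Lemma~\ref{l:local} goes back to Khovanski{\u\i} \cite{Kho} for hypersurfaces, and in general it is a known consequence of \cite{Tev,LQ,HK}. The closest argument we know is that of Aroca, G\'omez-Morales and Shabbir \cite[Section~13]{AGS}, who resolve Newton non-degenerate singularities over a field by refining a Gr\"obner fan. Lifting generators from leading forms by Krull's theorem is a classical device in the theory of standard bases. The inclusion--exclusion recovers the formula for open varieties of Guibert, Loeser and Merle \cite{GLM}, and Lemma~\ref{l:euler} is a form of the truncated Euler characteristic used in \cite{NPS}.

\subsection{Organization of the paper}
Section~\ref{s:proof} contains the proof of Theorem~\ref{t:main}. Section~\ref{s:cells} justifies the notation $\init_\gamma X^\circ$ for an arbitrary polyhedral structure.

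\medskip
\noindent
{\it Notation and conventions.}
We write $\Int$ for relative interior. Polyhedral complexes are finite, and their cells contain no lines. The latter condition is implicit in \cite{KS}, and it is necessary, as $X^\circ=\K^*$ and $\Sigma=\{\R\}$ show. Varieties may be reducible but have pure dimension. Section~\ref{s:proof} applies equally in mixed dimension, provided that $\init_wX^\circ$ is constant on the relative interior of each cell of $\Sigma$.

\section{A direct approach to the motivic nearby fiber}\label{s:proof}

In this section we prove Theorem~\ref{t:main}. We keep $X^\circ$, $I$ and $\Sigma$ as in the introduction.

\subsection{The fan}
Every homogeneous ideal of $\K[x_0,\dots,x_n]$ has a finite subset whose initial forms generate its initial ideal for all real weights \cite[Corollary~2.5.11]{MS}. Applying this to the homogenization of $I$ and setting $x_0=1$, we obtain a finite set $G\subseteq I\smallsetminus\{0\}$ with
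\begin{equation}\label{e:grobner}
\init_wI=(\init_wg\mid g\in G)\qquad\text{for all }w\in\R^n.
\end{equation}
Each $g\in G$ is a finite sum of terms $e\,x^ut^k$, with distinct exponents $u$ and with $e\in\O^\times$. We call these $x^ut^k$ the monomials of $g$.

From now on we treat $t$ as one more coordinate. A vector $(w,h)\in\R^n\times\R_{\geq0}$ has \define{height} $h$, and gives $x^ut^k$ the weight $\langle u,w\rangle+kh$. Cut this half-space by the following finitely many rational linear hyperplanes:
\begin{itemize}
\item the coordinate hyperplanes;
\item those on which two monomials of an element of $G$ have equal weight;
\item enough others to define the affine span and the facets of every cell of $\Sigma\times\{1\}$ inside $\{h=1\}$.
\end{itemize}
The result is a fan. Let $\Delta$ be a unimodular refinement of it \cite[Section~2.6]{Ful}. Write $\Delta^0$ for the set of cones contained in $\{h=0\}$, and $\Delta^+$ for the set of remaining cones.

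For $\sigma\in\Delta^+$, the polyhedron $\delta_\sigma=\{w\mid(w,1)\in\sigma\}$ has dimension $\dim\sigma-1$, and it is bounded exactly when $\sigma$ has no ray of height zero. The sets $\Int\delta_\sigma$ partition $\R^n$, and the relative interior of each cell of $\Sigma$ is a union of them.

Let $\P(\Delta)$ be the smooth complex toric variety of $\Delta$. Since the support of $\Delta$ is the whole half-space, $t:\P(\Delta)\to\A^1$ is proper. Its zero fiber is the union of the orbits $U_\sigma$ with $\sigma\in\Delta^+$. The proper $\O$-scheme $\P(\Delta)\times_{\A^1}\Spec\O$ contains $(\K^*)^n$ as an open subscheme. Let $\X$ be the closure of $X^\circ$ in it.

\subsection{Local equations}
Fix $\sigma\in\Delta^+$, with primitive generators $v_1,\dots,v_r$ of heights $N_1,\dots,N_r$. Extend the generators to a basis of $\Z^{n+1}$, and let $y_1,\dots,y_r,z_1,\dots,z_{n+1-r}$ be the monomials of the dual basis. Then $t=y^Nz^b$ for some $b\in\Z^{n+1-r}$, where $N=(N_1,\dots,N_r)\neq0$. Put $A=\C[z^{\pm1}]$. The chart of $\sigma$ has coordinate ring
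\[
R=A[y]\otimes_{\C[t]}\O\subseteq\K[x^{\pm1}].
\]
In this chart $\X$ is defined by $J=I\cap R$, and $U_\sigma=\Spec A$ is defined by $\fy=(y_1,\dots,y_r)$.

Since $t\in\fy$ and $\O/t^k=\C[t]/t^k$, the $\fy$-adic completion of $R$ is $A[[y]]$. In particular, $R$ is regular along $U_\sigma$. Every non-zero $f\in R$ has a \define{leading form} $f^*\in A[y]$, namely the part of its expansion of least degree in $y$. Degree in $y$ is weight with respect to $v_1+\dots+v_r$. This vector is a positive multiple of $(w_\sigma,1)$ for some $w_\sigma\in\Int\delta_\sigma$, so
\begin{equation}\label{e:leading}
f^*|_{t=1}=\init_{w_\sigma}f.
\end{equation}

Let $g\in G$. By the choice of $\Delta$, the same monomials of $g$ have least weight at all points of $\Int\sigma$. Divide $g$ by one of them, and call the result $g_\sigma$. All monomials of $g_\sigma$ have non-negative weight on $\sigma$, so $g_\sigma\in J$. Those of weight zero on $\Int\sigma$ are the ones not involving $y$. Hence, if $\bar g_\sigma\in A$ is the residue of $g_\sigma$ modulo $\fy$, then $\bar g_\sigma|_{t=1}$ is a monomial times $\init_wg$ for every $w\in\Int\delta_\sigma$.

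Let $S_\sigma\subseteq U_\sigma$ be the subscheme defined by $\fa=(\bar g_\sigma\mid g\in G)$. We identify $(\C^*)^n$ with the subtorus $t=1$ of the torus with coordinates $(y,z)$. Then \eqref{e:grobner} gives, for every $w\in\Int\delta_\sigma$, an equality of schemes
\begin{equation}\label{e:initial}
\init_wX^\circ=\{(y,z)\in(\C^*)^r\times S_\sigma\mid y^Nz^b=1\}.
\end{equation}
Put $m=\gcd(N_1,\dots,N_r)$. The monomial $s=y^{N/m}$ is primitive, so it belongs to a system of monomial coordinates on $(\C^*)^r$. Therefore
\begin{equation}\label{e:cover}
\init_wX^\circ\cong(\C^*)^{r-1}\times\widetilde S_\sigma,
\qquad
\widetilde S_\sigma=\{(s,z)\in\C^*\times S_\sigma\mid s^mz^b=1\}.
\end{equation}
As $\widetilde S_\sigma\to S_\sigma$ is \'etale and surjective and $X^\circ$ is sch\"on, $S_\sigma$ is smooth.

\begin{lemma}\label{l:local}
We have $\X\cap U_\sigma=S_\sigma$. At each closed point $p$ of $S_\sigma$, the scheme $\X$ is regular, and $y_1,\dots,y_r$ are part of a regular system of parameters of its local ring.
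\end{lemma}

\begin{proof}
We first show that, for every non-zero $f\in J$, the coefficients of $f^*\in A[y]$ lie in $\fa$. By \eqref{e:leading} and \eqref{e:initial}, $f^*$ vanishes on the locus $t=1$ in $(\C^*)^r\times S_\sigma$. Since $\sum N_i>0$, any point $(y,z)$ of $(\C^*)^r\times S_\sigma$ can be moved into that locus by a scaling $y\mapsto\lambda y$. As $f^*$ is homogeneous in $y$, it vanishes on all of $(\C^*)^r\times S_\sigma$. So its coefficients vanish on $S_\sigma$, and they lie in $\fa$ because $S_\sigma$ is reduced. In particular, the image of $J$ in $A$ is $\fa$, which is the first assertion.

Since $S_\sigma$ is smooth, we can choose $g_1,\dots,g_c$ among the $g_\sigma$ whose residues generate $\fa$ near $p$ and have independent differentials at $p$. Then $g_1,\dots,g_c,y_1,\dots,y_r$ are part of a regular system of parameters of $R_p$. It remains to show that the ideal $J'=(g_1,\dots,g_c)R_p$ equals $J_p$.

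Let $f\in J_p\cap\fy^kR_p$. After multiplying by a unit, we may assume that $f\in J\cap\fy^k$. By the first paragraph,
\[
f\equiv\sum_{|\alpha|=k}a_\alpha y^\alpha\pmod{\fy^{k+1}},\qquad\text{with }a_\alpha\in\fa\subseteq J'+\fy R_p .
\]
Thus $f\in J'+\fy^{k+1}R_p$. Since $J'\subseteq J_p$, this proves that
\[
J_p\cap\fy^kR_p\subseteq J'+(J_p\cap\fy^{k+1}R_p).
\]
Starting from $k=0$, we get $J_p\subseteq J'+\fy^kR_p$ for all $k$. Krull's intersection theorem in $R_p/J'$ now gives $J_p=J'$.
\end{proof}

\subsection{Two cancellations}
One cancellation is an inclusion--exclusion over the boundary of $\X_\K$. The other is the following lemma.

\begin{lemma}\label{l:euler}
Let $\gamma$ be a polyhedron containing no line, and suppose that $\Int\gamma$ is the disjoint union of the relative interiors of finitely many polyhedra $\delta$. Then
\[
\sum_{\delta\ \mathrm{bounded}}(-1)^{\dim\delta}=
\begin{cases}(-1)^{\dim\gamma}&\text{if $\gamma$ is bounded,}\\ 0&\text{otherwise.}\end{cases}
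\]
\end{lemma}

\begin{proof}
Choose a linear function $\ell$ that is positive on the non-zero vectors in the recession cone of $\gamma$. Choose $M$ larger than its values at all vertices of $\gamma$ and of the $\delta$. Let $P$ be $\gamma$ or one of the $\delta$, and consider $\Int P\cap\{\ell\leq M\}$. If $P$ is bounded, this set is $\Int P$, whose compactly supported Euler characteristic $\chi_c$ is $(-1)^{\dim P}$. If $P$ is unbounded, its parts $\ell<M$ and $\ell=M$ are open cells of dimensions $\dim P$ and $\dim P-1$, so $\chi_c=0$. The lemma is thus the additivity of $\chi_c$ on $\Int\gamma\cap\{\ell\leq M\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $\tau\in\Delta^0$, let $\X_\tau$ be the intersection of $\X$ with the toric divisors of the rays of $\tau$. The complement of $X^\circ$ in $\X_\K$ is cut out by the divisors of the rays of height zero, and a set of these divisors has a common point only if its rays span a cone. By inclusion--exclusion,
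\begin{equation}\label{e:incl}
[X^\circ]=\sum_{\tau\in\Delta^0}(-1)^{\dim\tau}[(\X_\tau)_\K].
\end{equation}

The central fiber of $\X_\tau$ is the disjoint union of the $S_\sigma$ with $\tau\subseteq\sigma\in\Delta^+$, and by properness it contains every closed point of $\X_\tau$. In the chart of such a cone $\sigma$, the scheme $\X_\tau$ is defined in $\X$ by some of the $y_i$ with $N_i=0$, while $t=z^b\prod_{N_i>0}y_i^{N_i}$. By Lemma~\ref{l:local}, $\X_\tau$ is therefore regular and flat over $\O$, and its central fiber has simple normal crossings. A point of $S_\sigma$ lies on exactly $\nu(\sigma)$ components of that fiber, where $\nu(\sigma)$ is the number of rays of $\sigma$ of positive height. The cover in \eqref{e:def} restricts over $S_\sigma$ to $s^mz^b=1$, which is $\widetilde S_\sigma$. Hence
\[
\psi_{(\X_\tau)_\K}=\sum_{\tau\subseteq\sigma\in\Delta^+}(1-\L)^{\nu(\sigma)-1}[\widetilde S_\sigma].
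\]

Now apply $\psi$ to \eqref{e:incl}. The term of $\sigma$ is multiplied by $\sum(-1)^{\dim\tau}$, where $\tau$ runs over the faces of $\sigma$ in $\Delta^0$. These faces correspond to the subsets of the set of rays of $\sigma$ of height zero. So the factor is $1$ if $\delta_\sigma$ is bounded, and $0$ otherwise. In the bounded case $\nu(\sigma)-1=r-1=\dim\delta_\sigma$, and \eqref{e:cover} gives
\[
\psi_{X^\circ}
=\sum_{\delta_\sigma\ \mathrm{bounded}}(1-\L)^{\dim\delta_\sigma}[\widetilde S_\sigma]
=\sum_{\delta_\sigma\ \mathrm{bounded}}(-1)^{\dim\delta_\sigma}[\init_{w_\sigma}X^\circ].
\]
Terms with $w_\sigma\notin\Trop(X^\circ)$ are zero. Group the others according to the cell $\gamma\in\Sigma$ with $\Int\delta_\sigma\subseteq\Int\gamma$. By Lemma~\ref{l:euler}, the group of $\gamma$ sums to $(-1)^{\dim\gamma}[\init_\gamma X^\circ]$ if $\gamma$ is bounded, and to zero otherwise.
\end{proof}

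\begin{remark}
The heights $N_i$ were arbitrary. To use only the semi-stable case of \eqref{e:def}, as in \cite{KS}, one would first replace $t$ by a root and refine $\Delta$ until all heights are $0$ or $1$ \cite[Proposition~2.3]{HK}. The proof would then go through unchanged, with trivial covers. That refinement depends on the triangulation theorem of \cite{KKMS}, which \eqref{e:cover} lets us avoid.
\end{remark}

\section{Initial degenerations along a cell}\label{s:cells}

In this section we check that the statement of Theorem~\ref{t:main} makes sense for every $\Sigma$. We need three standard facts about subvarieties of tori, over $\K$ or over $\C$ with the trivial valuation.
\begin{enumerate}
\item[(a)] For fixed $w,v\in\R^n$ and all small $\epsilon>0$, we have $\init_{w+\epsilon v}I=\init_v(\init_wI)$ \cite[Corollary~2.4.10 and Proposition~2.6.1]{MS}.
\item[(b)] A variety and its tropical variety have the same dimension \cite[Theorem~3.3.5]{MS}.
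\item[(c)] For a homomorphism of tori $\varphi$, the tropical variety of $\overline{\varphi(Y)}$ is the image of $\Trop(Y)$ under the induced linear map \cite[Corollary~3.2.13]{MS}.
\end{enumerate}

\begin{proposition}\label{p:constant}
Let $X^\circ$ be sch\"on of pure dimension $d$, and let $\gamma$ be a cell of a rational polyhedral structure on $\Trop(X^\circ)$. Then $\init_wX^\circ$ is the same for all $w\in\Int\gamma$.
\end{proposition}

\begin{proof}
Fix $w\in\Int\gamma$ and put $Y=\init_wX^\circ$. Neither Lemma~\ref{l:local} nor \eqref{e:cover} used the constancy that we are proving. Since $\X$ has dimension $d+1$ at each closed point, they show that $S_\sigma$ has pure dimension $d+1-r$, and hence that $Y$ has pure dimension $d$.

Let $V\subseteq\R^n$ be the linear space parallel to $\gamma$, let $T_V\subseteq(\C^*)^n$ be the corresponding subtorus, and let $\varphi$ be the quotient map by $T_V$. By (a), $\Trop(Y)$ is the union of the tangent cones at $w$ of the cells containing $\gamma$, so it is invariant under translation by $V$. By (b) and (c), $\overline{\varphi(Y)}$ has dimension $d-\dim V$. For each component $Y'$ of $Y$, the irreducible variety $\varphi^{-1}(\overline{\varphi(Y')})$ therefore has dimension at most $d$. It contains $Y'$, so it equals $Y'$.

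Thus $Y$ is invariant under $T_V$. Since $Y$ is reduced, $\init_wI$ is homogeneous for the grading by characters of $T_V$, and so $\init_v(\init_wI)=\init_wI$ for all $v\in V$. By (a), the initial degeneration is locally constant on every line segment in $\Int\gamma$. Hence it is constant on $\Int\gamma$.
\end{proof}

\end{document}
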